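\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\vsigma}{\boldsymbol{\sigma}}
\newcommand{\veps}{\boldsymbol{\varepsilon}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\SP}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\form}{\mathcal{Q}}
\newcommand{\ad}{a^\dagger}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
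\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Semi-relativistic ground states]{A short proof of the existence of
ground states for the semi-relativistic Pauli-Fierz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of K\"onenberg, Matte, and Stockmeyer:
the semi-relativistic Pauli-Fierz operator of a hydrogen-like atom has a
ground state, for every fine-structure constant, every ultra-violet
cut-off, and every Coulomb coupling constant in $(0,2/\pi)$. We replace the
square root by a local quadratic form on a half-space and minimize this
form over states with finitely many photons in finitely many modes. The
Euler-Lagrange equation shows that the minimizers form a relatively
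compact set. Semi-boundedness, binding, and localization are proved along
the way.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Since photons can have arbitrarily small energies, the lowest energy of an
atom coupled to the quantized radiation field is not isolated in the
spectrum, and it is not obvious that it is an eigenvalue. In
non-relativistic quantum electrodynamics this was shown by Bach,
Fr\"ohlich, and Sigal \cite{BFS1998,BFS1999} at weak coupling. Griesemer,
Lieb, and Loss \cite{GLL2001} and Lieb and Loss \cite{LL2003} removed the
restriction on the coupling. G\'erard \cite{Gerard2000} treated confined
systems with a linear coupling of any strength.

This article concerns the semi-relativistic Pauli-Fierz operator
\begin{equation}\label{intro-H}
\cH_\gamma=\sqrt{(\vsigma\cdot(-i\nabla+\V{A}))^2+1}
-\frac{\gamma}{|\V{x}|}+H_f ,
\end{equation}
where $\V{A}$ is the quantized vector potential with charge $e$ and
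ultra-violet cut-off $\Lambda$, and $H_f$ is the field energy. Miyao and
Spohn \cite{MiyaoSpohn} studied the case $\gamma=0$. Matte and Stockmeyer
\cite{MS2010} proved semi-boundedness and exponential localization.
Building on this, K\"onenberg, Matte, and Stockmeyer \cite{KMS} proved that
$\cH_\gamma$ has a ground state for all $e,\Lambda>0$ and
$\gamma\in(0,2/\pi)$. A streamlined account is given in their review
\cite{KMSreview}, and the case $\gamma=2/\pi$ is deduced from the
sub-critical one in \cite{KM2013}. Hidaka, Hiroshima, and Sasaki \cite{HHS}
treat a particle without spin and mass.

The proofs in \cite{KMS,KMSreview} involve two approximations. Ground states
with an infra-red cut-off are obtained by comparison with a discretized
operator. The cut-off is then removed by means of exponential localization,
a soft photon bound, a photon derivative bound, and imbedding theorems for
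Nikol'ski\u{\i} spaces. Most steps require commutator estimates for
non-local functions of a Dirac operator, together with a study of domains.

We prove the theorem of \cite{KMS} by combining two devices. The first is
the Dirichlet principle
\begin{equation}\label{intro-D}
\SP{\psi}{T\psi}=\min_{u(0)=\psi}\int_0^\infty
\big(\|u'(t)\|^2+\|Tu(t)\|^2\big)\,dt ,
\end{equation}
applied to the square root $T$ in \eqref{intro-H}. The right hand side is
local, so we never commute anything with a square root. The second is the
Ritz method: after a gauge transformation we minimize over functions of
$(t,\V{x})$ with $|\V{x}|<n$ and with values in a finite-dimensional space
of spin and photon states. Minimizers exist by Rellich's criterion, and
their energies converge by density. The trial spaces are invariant under
annihilation operators and under multiplication by $\V{x}$, and these
operators are bounded there. Hence the estimates needed for compactness
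follow by inserting test functions into the Euler-Lagrange equation, and no
domain questions arise. There is only one limit to take. We need no
infra-red cut-off or photon mass, no comparison of different Hamiltonians,
no diamagnetic inequality, no fiber decomposition, no exponential weights,
and no derivatives in the photon momenta.

Several ingredients are borrowed. Formula \eqref{intro-D} is the classical
harmonic extension, see \cite{CS2007}; Coti Zelati and Nolasco
\cite{CZN2011} used it to find ground states of nonlinear
pseudo-relativistic equations. We know of no earlier use with a quantized
field. The binding argument is a variant of the one-electron argument in
\cite{GLL2001}. Step functions in momentum space, the pull-through formula,
and the use of a gauge transformation in the soft photon bound are taken
from \cite{BFS1998,BFS1999,GLL2001,KMS}. The final compactness argument
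follows the pattern of \cite{Gerard2000}. That equicontinuity can replace
the photon derivative bound is known from \cite{Gerard2000,HHS}.

\smallskip
\noindent
{\em The plan of the text is this.}
Section~\ref{sec-model} contains the definitions and the two theorems.
Section~\ref{sec-root} introduces the local form and proves
semi-boundedness. Binding is shown in Section~\ref{sec-binding}. The ground
state is constructed in Section~\ref{sec-ex} from two infra-red bounds,
which are proved in Section~\ref{sec-IR}. An appendix lists the standard
Fock space formulas that we use.

\section{Definition of the model and main results}\label{sec-model}

\noindent
Let $\sF$ be the bosonic Fock space over $\sK:=L^2(\RR^3\times\ZZ_2,dk)$.
We write $k=(\V{k},\lambda)$, $\omega(k):=|\V{k}|$, $H_f:=d\Gamma(\omega)$,
$N:=d\Gamma(1)$, and $\Phi(f):=\ad(f)+a(f)$; see Appendix~\ref{app}. The
Hilbert space of the model and a dense subspace of it are
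\[
\sH:=L^2(\RR^3_{\V{x}},\CC^2)\otimes\sF,\qquad
\sD:=C_0^\infty(\RR^3,\CC^2)\odot\sC_0 .
\]
Here $\odot$ is the algebraic tensor product, and $\sC_0\subset\sF$
consists of the vectors with finitely many non-zero components, each
bounded and compactly supported. For $e,\Lambda>0$ put
\[
\V{g}(k):=-e\,\frac{\id_{\{|\V{k}|\le\Lambda\}}}{2\pi|\V{k}|^{1/2}}\,
\veps(k),\qquad
\V{A}(\V{x}):=\Phi(e^{-i\V{k}\cdot\V{x}}\V{g}),
\]
with the polarization vectors
\[
\veps(\V{k},0):=\frac{\V{k}_\bot}{|\V{k}_\bot|},\qquad
\veps(\V{k},1):=\frac{\V{k}}{|\V{k}|}\wedge\veps(\V{k},0),\qquad
\V{k}_\bot:=(k_2,-k_1,0).
\]
Let $\V{p}:=-i\nabla_{\V{x}}$, let $\vsigma$ be the vector of Pauli
matrices, and set $(\V{A}\psi)(\V{x}):=\V{A}(\V{x})\psi(\V{x})$. The
definition of the model rests on the fact that $\vsigma\cdot(\V{p}+\V{A})$
is essentially self-adjoint on $\sD$, a standard consequence of Nelson's
commutator theorem \cite{LL2002,MiyaoSpohn}. We call its closure $D$ and
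define
\[
T:=(D^2+1)^{1/2},\qquad
\cH_\gamma\psi:=\big(T-\gamma|\V{x}|^{-1}+H_f\big)\psi,\quad\psi\in\sD .
\]
Note that $\|T\psi\|^2=\|D\psi\|^2+\|\psi\|^2$, so $\sD$ is a core for $T$.
For $\gamma\in[0,2/\pi)$ the operator $\cH_\gamma$ is semi-bounded, as we
shall see in Section~\ref{sec-root}. We keep the symbol $\cH_\gamma$ for its
Friedrichs extension, and we write $\SP{\psi}{\cH_\gamma\psi}$ for its
quadratic form on the form domain $\form(\cH_\gamma)$. Put
\[
E_\gamma:=\inf\sigma(\cH_\gamma),\qquad\Sigma:=E_0 .
\]
Both of the following theorems are due to K\"onenberg, Matte, and
Stockmeyer \cite{KMS}.

\begin{theorem}[{\bf Binding}]\label{thm-binding}
For all $e,\Lambda>0$ and $\gamma\in(0,2/\pi)$ we have
$\Sigma-E_\gamma\ge\gamma^2/2$.
\end{theorem}

\begin{proof}
See Section~\ref{sec-binding}.
\end{proof}

\begin{theorem}[{\bf Existence of ground states}]\label{thm-ex}
For all $e,\Lambda>0$ and $\gamma\in(0,2/\pi)$ the number $E_\gamma$ is an
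eigenvalue of $\cH_\gamma$, and it is evenly degenerate.
\end{theorem}

\begin{proof}
An eigenvector is constructed in Section~\ref{sec-ex}. As in \cite{KMS},
even degeneracy is meant in Kramers' sense: the eigenspace is an orthogonal
sum of two-dimensional subspaces. We recall the argument from
\cite{MiyaoSpohn,KMS}. The anti-unitary map
$(\vartheta\psi)(\V{x}):=\sigma_2\overline{\psi(-\V{x})}$ preserves $\sD$,
commutes with $\V{p}+\V{A}$, $|\V{x}|^{-1}$, and $H_f$, and anti-commutes
with $\vsigma$. So it commutes with $T$ and with $\cH_\gamma$. Since
$\vartheta^2=-1$, we have $\vartheta\phi\perp\phi$ for all $\phi$. Each
eigenspace is therefore an orthogonal sum of $\vartheta$-invariant planes
$\mathrm{span}\{\phi,\vartheta\phi\}$.
\end{proof}

\begin{remark}\label{rem}
(i) Besides basic facts on quadratic forms and those in
Appendix~\ref{app}, we use three classical results on $L^2(\RR^3)$. The
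first is Kato's inequality $|\V{x}|^{-1}\le\frac{\pi}{2}|\V{p}|$
\cite{Herbst}. The second is Rellich's criterion: a set on which
$\|f\|+\||\V{x}|f\|+\||\V{p}|^{1/2}f\|$ is bounded is relatively compact
\cite[Theorem~XIII.65]{RSIV}. The third is that
$\frac12\V{p}^2-\gamma|\V{x}|^{-1}$ has the eigenvalue $-\gamma^2/2$, with
eigenfunction $e^{-\gamma|\V{x}|}$.

\smallskip\noindent
(ii) A sharper bound on the binding energy is given in \cite{HS2010}. We
address neither this bound nor the critical coupling $\gamma=2/\pi$.
\end{remark}

\section{The square root operator}\label{sec-root}

\subsection{A local form on the half-space}

Let $\RR_+:=(0,\infty)$. We denote the norm and scalar product of
$L^2(\RR_+,\sH)$ by $\|\cdot\|_2$ and $\SP{\cdot}{\cdot}_2$. Operators in
$\sH$ act on paths $u:\RR_+\to\sH$ pointwise in $t$. If $S\ge0$ is
self-adjoint, $u\in H^1(\RR_+,\sH)$, and $Su\in L^2(\RR_+,\sH)$, then
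$u(0)\in\form(S)$ and
\begin{equation}\label{square}
\|u'\|_2^2+\|Su\|_2^2=\|S^{1/2}u(0)\|^2+\|u'+Su\|_2^2 .
\end{equation}
For bounded $S$ this follows by integrating
$2\Re\SP{u'}{Su}=\frac{d}{dt}\SP{u}{Su}$. In general, apply this case to
$\id_{[0,r]}(S)u$ and let $r\to\infty$.

On $H^1(\RR_+)\odot\sD$ we define the quadratic form
\begin{equation}\label{def-q}
\begin{split}
q_\gamma[u]:={}&\|u'\|_2^2+\|Du\|_2^2+\|u\|_2^2\\
&+\|H_f^{1/2}u(0)\|^2-\gamma\,\||\V{x}|^{-1/2}u(0)\|^2 .
\end{split}
\end{equation}
The paths $u\in H^1(\RR_+,\sH)$ for which the first four terms are finite
form a Hilbert space with norm $q_0[u]^{1/2}$. Let $\sW$ be the closure of
$H^1(\RR_+)\odot\sD$ in this space.

\begin{lemma}[{\bf Dirichlet principle}]\label{le-Dir}
(i) If $u\in\sW$, then $u(0)\in\form(\cH_0)$ and
$\|u(0)\|^2\le\SP{u(0)}{\cH_0u(0)}\le q_0[u]$.

\noindent
(ii) If $\psi\in\sD$, then $u_\psi(t):=e^{-tT}\psi$ belongs to $\sW$, and
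\[
q_0[u_\psi]=\SP{\psi}{\cH_0\psi},\qquad
\|u_\psi\|_2^2\le\tfrac12\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
On $H^1(\RR_+)\odot\sD$, part (i) follows from $T\ge1$ and \eqref{square}
with $S=T$. It extends to $\sW$ by continuity. The two formulas in (ii)
follow from the same facts, since $u_\psi'=-Tu_\psi$. The paths $u_\psi$ and
$Tu_\psi$ are continuous and decay exponentially. Cutting off at large $t$
and interpolating linearly, we can thus approximate $u_\psi$ in the norm
$q_0^{1/2}$ by compactly supported polygonal paths in $\dom(T)$ starting at
$\psi$. As $\sD$ is a core for $T$, the finitely many other vertices can be
moved into $\sD$ with an arbitrarily small error. Hence $u_\psi\in\sW$.
\end{proof}

\subsection{A relative bound on the Coulomb potential}

\begin{lemma}\label{le-Coulomb}
For $\gamma\in[0,2/\pi)$ there are $\theta<1$ and $C<\infty$ with
\[
\gamma\,\||\V{x}|^{-1/2}u(0)\|^2\le\theta\,q_0[u]+C\|u(0)\|^2,
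\qquad u\in\sW .
\]
\end{lemma}

\begin{proof}
It suffices to consider $u\in H^1(\RR_+)\odot\sD$. The form controls the
field energy only at $t=0$, so we damp the photons for $t>0$. With $\mu>0$
put
\[
\psi:=u(0),\qquad M:=H_f+1+\mu,\qquad w(t):=e^{-tM}u(t).
\]
Then $w(0)=\psi$ and $w'+Mw=e^{-tM}u'$, so \eqref{square} with $S=M$ gives
\begin{equation}\label{w1}
\|w'\|_2^2\le\|M^{1/2}\psi\|^2+\|u'\|_2^2 .
\end{equation}
Since $M$ commutes with $\vsigma\cdot\V{p}$, we have
$\vsigma\cdot\V{p}\,w=e^{-tM}Du-r_1-r_2$, where
\[
r_1(t):=e^{-tM}\vsigma\cdot\V{A}\,\psi,\qquad
r_2(t):=e^{-tM}\vsigma\cdot\V{A}\,(u(t)-\psi).
\]
The number $d:=\|(H_f+1)^{-1/2}\vsigma\cdot\V{A}\|$ is finite by
\eqref{A-bounds}, and
\[
\|r_1\|_2^2=\tfrac12\|M^{-1/2}\vsigma\cdot\V{A}\,\psi\|^2\le d^2\|\psi\|^2 .
\]
From $se^{-2ts}\le1/t$ we get
$\|e^{-tM}\vsigma\cdot\V{A}\|^2\le d^2e^{-2\mu t}/t$. Moreover,
$\|u(t)-\psi\|^2\le t\|u'\|_2^2$. Hence
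$\|r_2\|_2^2\le d^2\|u'\|_2^2/\mu$. Now \eqref{square} with
$S=|\V{p}|=|\vsigma\cdot\V{p}|$ and \eqref{w1} yield
\begin{align*}
\||\V{p}|^{1/2}\psi\|
&\le\big(\|w'\|_2^2+\|\vsigma\cdot\V{p}\,w\|_2^2\big)^{1/2}\\
&\le\big(q_0[u]+(1+\mu)\|\psi\|^2\big)^{1/2}+\|r_1\|_2+\|r_2\|_2\\
&\le(1+d\mu^{-1/2})\,q_0[u]^{1/2}+\big(d+\sqrt{1+\mu}\,\big)\|\psi\| .
\end{align*}
Choose $\mu$ so large that $\frac{\pi}{2}\gamma(1+d\mu^{-1/2})^2<1$, and
apply Kato's inequality.
\end{proof}

Taking $u=u_\psi$ we see that $\gamma|\V{x}|^{-1}$ is form bounded relative
to $\cH_0$ with bound less than one. So $\cH_\gamma$ is semi-bounded and
$\form(\cH_\gamma)=\form(\cH_0)$. Also, $q_\gamma$ is continuous on $\sW$,
and Lemma~\ref{le-Dir} shows that, for $\gamma\in[0,2/\pi)$,
\begin{gather}
E_\gamma\|u(0)\|^2\le\SP{u(0)}{\cH_\gamma u(0)}\le q_\gamma[u],
\qquad u\in\sW,\label{lower}\\
E_\gamma=\inf\big\{q_\gamma[u]:\ u\in\sW,\ \|u(0)\|=1\big\}.\label{inf}
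\end{gather}

\section{Existence of binding}\label{sec-binding}

\noindent
We multiply a low-energy state of the free system by a hydrogenic wave
function and average over all translates of that state.

\begin{proof}[Proof of Theorem~\ref{thm-binding}]
The translations
$(\tau_{\V{y}}\psi)(\V{x}):=e^{-id\Gamma(\V{k}\cdot\V{y})}\psi(\V{x}-\V{y})$
are unitary, preserve $\sD$, and commute with $D$, $H_f$, and $\vsigma$. If
$h\in L^1(\RR^3)$ acts by multiplication in $\V{x}$, Fubini's theorem gives
\begin{equation}\label{average}
\int\SP{\tau_{\V{y}}\varphi}{h\,\tau_{\V{y}}\psi}\,d^3\V{y}
=\SP{\varphi}{\psi}\int h(\V{x})\,d^3\V{x} .
\end{equation}
Let $f\in C_0^\infty(\RR^3,\RR)$ with $\|f\|=1$, let
$u\in H^1(\RR_+)\odot\sD$, and put $u_{\V{y}}:=f\tau_{\V{y}}u$. Then
\[
Du_{\V{y}}=f\,\tau_{\V{y}}Du-i(\vsigma\cdot\nabla f)\,\tau_{\V{y}}u .
\]
We integrate the inequality
$E_\gamma\|u_{\V{y}}(0)\|^2\le q_\gamma[u_{\V{y}}]$ over $\V{y}$ by means of
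\eqref{average}. The mixed terms in $\|Du_{\V{y}}\|_2^2$ drop out, because
$\int f\,\partial_jf=0$. The result is
\[
E_\gamma\|u(0)\|^2\le q_0[u]+\|\nabla f\|^2\|u\|_2^2
-\gamma\,\||\V{x}|^{-1/2}f\|^2\|u(0)\|^2 .
\]
By continuity this holds for all $u\in\sW$. For $u=u_\psi$ with a normalized
$\psi\in\sD$, Lemma~\ref{le-Dir}(ii) turns it into
\[
E_\gamma\le\SP{\psi}{\cH_0\psi}
+\tfrac12\|\nabla f\|^2-\gamma\,\||\V{x}|^{-1/2}f\|^2 .
\]
Take the infimum over $\psi$, and let $f$ tend in $H^1(\RR^3)$ to a
normalized multiple of $e^{-\gamma|\V{x}|}$.
\end{proof}

\section{Existence of ground states}\label{sec-ex}

\subsection{Outline of the proof}

It is enough to find a minimizing sequence for $\cH_\gamma$ that is
relatively compact in $\sH$. We first change the gauge so that the form
factor vanishes at $\V{k}=0$. Then we minimize the transformed form on an
increasing sequence of trial spaces. Three estimates give compactness of the
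minimizers: the electron stays near the nucleus, the mean number of photons
is bounded, and the wave functions do not oscillate in $k$.

From now on $e,\Lambda>0$ and $\gamma\in(0,2/\pi)$ are fixed, and $C$
denotes constants that depend only on these three numbers.

\subsection{The gauge transformed form}

Let $\sY\subset\sH$ be the Hilbert space with norm given by
\[
\|\psi\|_{\sY}^2:=\|\psi\|^2+\|\nabla\psi\|^2+\||\V{x}|\psi\|^2
+\int(1+|\V{k}|)\|a(k)\psi\|^2\,dk .
\]
It contains $\sD$ as a dense subspace. By \eqref{A-dGamma} and
\eqref{A-bounds} it is continuously imbedded in $\dom(D)\cap\form(H_f)$, so
that $q_0[\eta\otimes\psi]\le C\|\eta\|_{H^1}^2\|\psi\|_{\sY}^2$.
Consequently, for every dense subspace $\mathscr{Z}\subset\sY$,
\begin{equation}\label{dense}
H^1(\RR_+)\odot\mathscr{Z}\ \text{ is a dense subspace of }\sW .
\end{equation}

Define a unitary operator on $\sH$ by
$(U\psi)(\V{x}):=e^{i\Phi(\V{x}\cdot\V{g})}\psi(\V{x})$. The function
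$\sum_\lambda g_j(\V{k},\lambda)g_l(\V{k},\lambda)$ is real and even in
$\V{k}$, so all scalar products $\SP{g_j}{e^{-i\V{k}\cdot\V{x}}g_l}$ are
real. The Weyl relations in Appendix~\ref{app} therefore show that $U$
commutes with $\V{A}$ and that, for $\psi\in\sD$,
\[
\V{p}\,U^{\pm1}\psi=U^{\pm1}(\V{p}\pm\V{A}(\V{0}))\psi,\qquad
a(k)U^{\pm1}\psi=U^{\pm1}(a(k)\pm i\V{x}\cdot\V{g}(k))\psi .
\]
In particular, $U$ and $U^{-1}$ are bounded on $\sY$. On $U\sW$ we put
\[
\wt q_\gamma[u]:=q_\gamma[U^{-1}u],\qquad
\tn{u}:=\wt q_0[u]^{1/2}\ge\|u(0)\| .
\]
For $u\in H^1(\RR_+)\odot\sD$ the above identities give
\begin{equation}\label{qt}
\begin{split}
\wt q_\gamma[u]={}&\|u'\|_2^2+\|\wt Du\|_2^2+\|u\|_2^2\\
&+\int|\V{k}|\,\|b(k)u(0)\|^2\,dk-\gamma\,\||\V{x}|^{-1/2}u(0)\|^2,
\end{split}
\end{equation}
where $b(k):=a(k)-i\V{x}\cdot\V{g}(k)$ and
\[
\wt D:=\vsigma\cdot(\V{p}+\wt{\V{A}}),\qquad
\wt{\V{A}}(\V{x}):=\Phi(\wt{\V{g}}_{\V{x}}),\qquad
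\wt{\V{g}}_{\V{x}}(k):=(e^{-i\V{k}\cdot\V{x}}-1)\,\V{g}(k).
\]

\subsection{Approximation by finite-dimensional photon spaces}

For $n\ge1$ let $\cP_n$ be the finite partition of $[-n,n)^3\times\ZZ_2$
into the dyadic cells
$Q=2^{-n}(\nu+[0,1)^3)\times\{\lambda\}$ with $\nu\in\ZZ^3$. Let $P_n$ be
the orthogonal projection in $\sK$ onto the span of the functions $\id_Q$,
$Q\in\cP_n$. With $B_n:=\{|\V{x}|<n\}$ we set
\[
\sF_n:=\bigoplus_{j=0}^n(P_n\sK)^{\otimes_{\mathrm{s}}j},\qquad
\sD_n:=C_0^\infty(B_n,\CC^2)\odot\sF_n\subset\sD ,
\]
and we denote the orthogonal projection onto $\sF_n$ by $\Pi_n$. The spaces
$\sF_n$ are finite-dimensional and increasing. If $\xi\in\sC_0$, then
$\Pi_n\xi\to\xi$, while the photon numbers and momenta in $\Pi_n\xi$ stay
bounded. Hence $\bigcup_n\sD_n$ is dense in $\sY$, and so is its image under
$U^{-1}$.

Our trial space $\sW_n$ is the closure of $H^1(\RR_+)\odot\sD_n$ in the
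ordinary Sobolev space $H^1(\RR_+\times B_n,\CC^2\otimes\sF_n)$. The operator
$\wt{\V{A}}$ and the field energy term in \eqref{qt} are bounded on $\sD_n$,
and $\|\vsigma\cdot\V{p}\,\psi\|=\|\nabla\psi\|$. So $\tn{\cdot}$ is
equivalent to the Sobolev norm, with constants depending on $n$. Thus
$\sW_n$ is a closed subspace of $U\sW$ on which \eqref{qt} holds. By
\eqref{dense} the union of the $\sW_n$ is dense in $U\sW$, and \eqref{inf}
implies
\begin{equation}\label{En}
E_{\gamma,n}:=\inf\big\{\wt q_\gamma[u]:\ u\in\sW_n,\ \|u(0)\|=1\big\}
\searrow E_\gamma,\qquad n\to\infty .
\end{equation}

\begin{lemma}\label{le-compact}
Let $(v_j)$ be a sequence in $\bigcup_n\sW_n$ for which $\tn{v_j}$ and
$\||\V{x}|v_j(0)\|$ are bounded. Then, for each $m$, the sequence
$(\Pi_mv_j(0))_j$ is relatively compact in $\sH$.
\end{lemma}

\begin{proof}
We have
$\vsigma\cdot\V{p}\,\Pi_mv_j=\Pi_m\wt Dv_j-\Pi_m\vsigma\cdot\wt{\V{A}}\,v_j$,
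and $\Pi_m\vsigma\cdot\wt{\V{A}}$ is bounded by \eqref{A-bounds}. So
\eqref{square} with $S=|\V{p}|$ shows that $\||\V{p}|^{1/2}\Pi_mv_j(0)\|$ is
bounded in $j$. Since $\dim\sF_m<\infty$, Rellich's criterion applies.
\end{proof}

By Lemma~\ref{le-Coulomb}, $\wt q_\gamma[u]+C\|u(0)\|^2$ is, for large $C$,
the square of a Hilbert norm equivalent to $\tn{u}$. By
Lemma~\ref{le-compact} with $m=n$, the map $\sW_n\ni u\mapsto u(0)\in\sH$ is
compact. A weak limit of a minimizing sequence in \eqref{En} is therefore a
minimizer. We pick a minimizer $u_n\in\sW_n$ and write
\[
\phi_n:=u_n(0),\qquad
s_n(v,w):=\wt q_\gamma(v,w)-E_{\gamma,n}\SP{v(0)}{w(0)},
\]
where $\wt q_\gamma(\cdot,\cdot)$ is the sesquilinear form of
$\wt q_\gamma$, anti-linear in its first argument. Minimality gives
\begin{equation}\label{EL}
s_n(v,v)\ge0,\qquad s_n(v,u_n)=0,\qquad v\in\sW_n .
\end{equation}
Lemma~\ref{le-Coulomb} and $E_{\gamma,n}\le E_{\gamma,1}$ imply
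$\tn{v}^2\le C(s_n(v,v)+\|v(0)\|^2)$. Hence $\tn{u_n}\le C$, and
\begin{equation}\label{coercive}
\min\{1,\kappa\}\,\tn{v}^2\le C\big(s_n(v,v)+\kappa\|v(0)\|^2\big),
\qquad v\in\sW_n,\ \kappa>0 .
\end{equation}
By Theorem~\ref{thm-binding} and \eqref{En} there is $n_0$ such that
$\Sigma-E_{\gamma,n}\ge\gamma^2/4$ for $n\ge n_0$. From here on all indices
$m,n$ are at least $n_0$.

\begin{proposition}[{\bf Localization}]\label{prop-loc}
For all $n$,
\[
\||\V{x}|\phi_n\|+\||\V{x}|u_n\|_2+\||\V{x}|\wt Du_n\|_2\le C .
\]
\end{proposition}

\begin{proof}
Multiplication by $x_j$ preserves $\sW_n$. We have
$\wt Dx_j=x_j\wt D-i\sigma_j$, and $x_j$ commutes with all other operators
in \eqref{qt}. Expanding and using \eqref{EL}, we find
\[
s_n(x_ju_n,x_ju_n)=\Re s_n(x_j^2u_n,u_n)+\|u_n\|_2^2=\|u_n\|_2^2\le C .
\]
We sum over $j$ and use $\wt q_0[v]\ge\Sigma\|v(0)\|^2$, which follows from
\eqref{lower}. This gives
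\[
\tfrac{\gamma^2}{4}\,\||\V{x}|\phi_n\|^2
\le C+\gamma\SP{\phi_n}{|\V{x}|\phi_n}\le C+\gamma\,\||\V{x}|\phi_n\| ,
\]
so $\||\V{x}|\phi_n\|\le C$. Now \eqref{coercive} yields
$\tn{x_ju_n}\le C$. This bounds the other two terms, because
$x_j\wt Du_n=\wt Dx_ju_n+i\sigma_ju_n$.
\end{proof}

For a cell $Q$ let $a_Q:=a(\id_Q/|Q|)$ be the mean of $a(k)$ over $Q$. We
put $a_m(k):=a_Q$ if $k\in Q\in\cP_m$, and $a_m(k):=0$ if $k$ lies in no
cell of $\cP_m$. Since $\phi_n$ is a step function in the photon variables,
\begin{equation}\label{step}
a(k)\phi_n=a_n(k)\phi_n\qquad\text{for almost every }k .
\end{equation}
The next two propositions are proved in Section~\ref{sec-IR}.

\begin{proposition}[{\bf Soft photon bound}]\label{prop-spb}
For all $n$ and $\V{k}\ne0$,
\[
\|a_n(k)\phi_n\|^2\le C\,\id_{\{|\V{k}|\le\Lambda+1\}}/|\V{k}| .
\]
\end{proposition}

\begin{proposition}[{\bf Equicontinuity}]\label{prop-equi}
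For almost every $k$,
\[
\lim_{m\to\infty}\,\sup_{n\ge m}\|a_n(k)\phi_n-a_m(k)\phi_n\|=0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-ex} from
Propositions~\ref{prop-loc}--\ref{prop-equi}]
The operators $N$ and $d\Gamma(1-P_m)$ commute and have their spectra in
$\NN_0$, and $\Pi_m$ projects onto the subspace where $N\le m$ and
$d\Gamma(1-P_m)=0$. Hence
\[
1-\Pi_m\le N/m+\big(N-d\Gamma(P_m)\big).
\]
By \eqref{A-dGamma},
$\SP{\phi_n}{d\Gamma(P_m)\phi_n}=\int\|a_m(k)\phi_n\|^2dk$. Together with
\eqref{step} and Proposition~\ref{prop-spb} this gives, for $n\ge m$,
\begin{equation}\label{tail}
\|(1-\Pi_m)\phi_n\|^2\le\frac{C}{m}+\int\rho_m(k)\,dk ,
\end{equation}
where
\[
\rho_m(k):=\sup_{n\ge m}\big(\|a_n(k)\phi_n\|^2-\|a_m(k)\phi_n\|^2\big)\ge0 .
\]
For $n<m$ the left hand side of \eqref{tail} is zero. By
Proposition~\ref{prop-spb} the functions $\rho_m$ have a common integrable
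majorant, and by Propositions~\ref{prop-spb} and~\ref{prop-equi} they tend
to zero almost everywhere. Therefore $\sup_n\|(1-\Pi_m)\phi_n\|\to0$ as
$m\to\infty$.

For each $m$ the sequence $(\Pi_m\phi_n)_n$ is relatively compact, by
Lemma~\ref{le-compact} and Proposition~\ref{prop-loc}. Hence so is
$(\phi_n)$, and a subsequence of $(U^{-1}\phi_n)$ converges to a unit vector
$\phi$. By \eqref{lower} and \eqref{En},
\[
\SP{U^{-1}\phi_n}{\cH_\gamma U^{-1}\phi_n}\le\wt q_\gamma[u_n]
=E_{\gamma,n}\longrightarrow E_\gamma .
\]
Closed semi-bounded forms are lower semi-continuous, so
$\phi\in\form(\cH_\gamma)$ and $\SP{\phi}{\cH_\gamma\phi}\le E_\gamma$. Thus
$\cH_\gamma\phi=E_\gamma\phi$.
\end{proof}

\section{Infra-red bounds}\label{sec-IR}

\noindent
Both remaining propositions follow from one identity, obtained by testing
\eqref{EL} with a vector to which a photon has been added.

\subsection{The pull-through formula}

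For $v\in\sW_n$ define
\begin{align*}
\ell_k(v):={}&\SP{\wt Dv}{\vsigma\cdot\wt{\V{g}}_{\V{x}}(k)\,u_n}_2
+\SP{v}{\vsigma\cdot\wt{\V{g}}_{\V{x}}(k)\,\wt Du_n}_2\\
&-i|\V{k}|\,\SP{v(0)}{\V{x}\cdot\V{g}(k)\,\phi_n}.
\end{align*}
We suppress the dependence on $n$, and we measure functionals on $\sW_n$ in
the norm dual to $\tn{\cdot}$. Since
$|e^{-i\V{k}\cdot\V{x}}-e^{-i\V{k}'\cdot\V{x}}|\le|\V{k}-\V{k}'||\V{x}|$,
Proposition~\ref{prop-loc} shows that, uniformly in $n$,
\begin{align}
\|\ell_k\|&\le C\,|\V{k}|\,|\V{g}(k)|
\le C\,|\V{k}|^{1/2}\,\id_{\{|\V{k}|\le\Lambda\}},\label{l1}\\
\|\ell_k-\ell_{k'}\|&\le C\big(|\V{k}-\V{k}'|\,|\V{g}(k)|
+|\V{k}'|\,|\V{g}(k)-\V{g}(k')|\big).\label{l2}
\end{align}
For $Q\in\cP_n$ let $\ell_Q$ and $\omega_Q>0$ be the means of $\ell_k$ and
$|\V{k}|$ over $Q$. Let $\sW_n^-$ consist of the elements of $\sW_n$ with at
most $n-1$ photons. Then $a_Q$ maps $\sW_n$ into $\sW_n^-$, and its adjoint
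$\ad_Q$ maps $\sW_n^-$ into $\sW_n$.

\begin{lemma}\label{le-pull}
For $Q\in\cP_n$ and $v\in\sW_n^-$,
\begin{equation}\label{pull}
s_n(v,a_Qu_n)+\omega_Q\SP{v(0)}{a_Q\phi_n}=-\ell_Q(v).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL}, $s_n(\ad_Qv,u_n)=0$. We move $\ad_Q$ to the other argument.
All vectors involved contain at most $n+1$ photons, so the canonical
commutation relations apply without restriction. Only two terms of
\eqref{qt} produce commutators. First, $[a_Q,\wt D]=G$, where $G$ is the
mean of the matrix $\vsigma\cdot\wt{\V{g}}_{\V{x}}(k)$ over $k\in Q$. Hence
\[
\SP{\wt D\ad_Qv}{\wt Du_n}_2=\SP{\wt Dv}{\wt Da_Qu_n}_2
+\SP{\wt Dv}{Gu_n}_2+\SP{v}{G\wt Du_n}_2 .
\]
Second, $[b(k),\ad_Q]=\id_Q(k)/|Q|$ and $[b(k),a_Q]=0$. So the field energy
produces the additional term
\[
\frac{1}{|Q|}\int_Q|\V{k}|\,\SP{v(0)}{b(k)\phi_n}\,dk ,
\]
in which $b(k)\phi_n=a_Q\phi_n-i\V{x}\cdot\V{g}(k)\phi_n$ by \eqref{step}.
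The three additional terms add up to
$\omega_Q\SP{v(0)}{a_Q\phi_n}+\ell_Q(v)$.
\end{proof}

\subsection{Soft photon bound}

\begin{proof}[Proof of Proposition~\ref{prop-spb}]
We may assume that $k\in Q\in\cP_n$. Take $v=a_Qu_n$ in \eqref{pull}. By
\eqref{coercive} and $\|v(0)\|\le\tn{v}$,
\[
\min\{1,\omega_Q\}\,\|a_Q\phi_n\|\le C\,\|\ell_Q\| .
\]
If $\omega>\Lambda$ on $Q$, then $\ell_Q=0$ and $a_Q\phi_n=0$. Otherwise
$\omega\le\Lambda+1$ on $Q$, so that
$\min\{1,\omega_Q\}\ge\omega_Q/(\Lambda+1)$. Moreover,
$\|\ell_Q\|\le C\omega_Q^{1/2}$ by \eqref{l1} and Jensen's inequality. Thus
$\|a_Q\phi_n\|^2\le C/\omega_Q$. Finally, a dyadic cube lies in a closed
octant, so the center $\V{z}$ of $Q$ satisfies $|z_j|\ge|k_j|/2$ for each
$j$. By convexity, $\omega_Q\ge|\V{z}|\ge|\V{k}|/2$.
\end{proof}

\subsection{Equicontinuity}

\begin{proof}[Proof of Proposition~\ref{prop-equi}]
Fix $k$ with $\V{k}_\bot\ne0$ and $|\V{k}|\ne\Lambda$. Then $\V{g}$ is
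continuous at $k$. For large $m$ there is a cell $R\in\cP_m$ containing $k$.
Let $n\ge m$, and let $Q,Q'\in\cP_n$ be subsets of $R$ with $k\in Q$. We
subtract the identities \eqref{pull} for $Q$ and $Q'$ and take
$v=a_Qu_n-a_{Q'}u_n$. This gives
\[
s_n(v,v)+\omega_{Q'}\|v(0)\|^2
=(\omega_{Q'}-\omega_Q)\SP{v(0)}{a_Q\phi_n}+(\ell_{Q'}-\ell_Q)(v).
\]
By \eqref{coercive} and Proposition~\ref{prop-spb},
\[
\min\{1,\omega_{Q'}\}\,\|a_Q\phi_n-a_{Q'}\phi_n\|
\le C\,\frac{|\omega_Q-\omega_{Q'}|}{|\V{k}|^{1/2}}
+C\sup_{k'\in R}\|\ell_k-\ell_{k'}\| .
\]
As $m\to\infty$, the cell $R$ shrinks to $k$. So $\omega_Q$ and
$\omega_{Q'}$ tend to $|\V{k}|>0$, and by \eqref{l2} the right hand side
tends to zero, all uniformly in $n\ge m$ and $Q'$. The claim follows,
because $a_n(k)=a_Q$ and $a_m(k)=a_R$ is the arithmetic mean of the
operators $a_{Q'}$ with $Q'\subset R$.
\end{proof}

\appendix

\section{Formulas in Fock space}\label{app}

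\noindent
The following facts are standard; see, e.g., \cite{Arai}. A vector in $\sF$
is a square-summable sequence $\psi=(\psi^{(j)})_{j\ge0}$ of symmetric
$L^2$-functions of $j$ photon variables. One sets
\[
(a(k)\psi)^{(j)}:=\sqrt{j+1}\,\psi^{(j+1)}(k,\cdot),\qquad
a(f)\psi:=\int\overline{f(k)}\,a(k)\psi\,dk ,
\]
and $\ad(f):=a(f)^*$. On vectors with finitely many photons the
annihilation operators commute with each other, and $[a(k),\ad(f)]=f(k)$.
On the $j$-photon sector, $d\Gamma(h)$ is the sum of $j$ copies of $h$, one
for each variable. For a function $h\ge0$, and for an orthogonal projection
$P$ whose range has the orthonormal basis $(e_l)$,
\begin{equation}\label{A-dGamma}
\begin{split}
\SP{\psi}{d\Gamma(h)\psi}&=\int h(k)\|a(k)\psi\|^2dk,\\
\SP{\psi}{d\Gamma(P)\psi}&=\sum_l\|a(e_l)\psi\|^2 .
\end{split}
\end{equation}
The field operator $\Phi(f)$, the closure of $\ad(f)+a(f)$, is self-adjoint
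and satisfies
\begin{equation}\label{A-bounds}
\begin{split}
\|\Phi(f)(N+1)^{-1/2}\|&\le2\|f\|,\\
\|\Phi(f)(H_f+1)^{-1/2}\|&\le2\|(1+\omega^{-1})^{1/2}f\| .
\end{split}
\end{equation}
The Weyl operator $W(f):=e^{i\Phi(f)}$ preserves $\form(N)$, and on this
space
\[
a(k)W(f)\psi=W(f)\big(a(k)+if(k)\big)\psi .
\]
If $\SP{f}{h}$ is real, then $W(f)$ commutes with $\Phi(h)$, and
$W(f+h)=W(f)W(h)$.

\end{document}
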